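\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sbs}{\subseteq}
\newcommand{\ra}{\rightarrow}
\newcommand{\n}{^{-1}}
\newcommand{\Ht}{\widehat{H}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\labelenumi}{(\theenumi)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Mapping class groups of contractible open 3-manifolds]
{The mapping class group \\ of a contractible open 3-manifold: \\
torsion-free groups and finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every countable torsion-free group is the full mapping class
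group of a contractible open 3-manifold. The manifold can be chosen in
uncountably many ways so that it is $\R^2$-irreducible and the group acts
freely on the isotopy classes of its end reductions.

Torsion, on the other hand, is severely restricted. For an arbitrary
contractible open 3-manifold, every finite group of orientation preserving
mapping classes is isomorphic to a subgroup of $SO(3)$. Every finite subgroup
of $SO(3)$ arises in this way.
\end{abstract}

\maketitle

\section{Introduction}

A contractible open 3-manifold $W$ other than $\R^3$ is called a
\textit{Whitehead manifold}. It is irreducible by the Poincar\'e conjecture.
Its \textit{mapping class group} $\HH(W)$ is the group of isotopy classes of
diffeomorphisms of $W$, with no condition on supports. We write $\HH^+(W)$ for
the orientation preserving subgroup.

Interest in $\HH(W)$ comes from the problem of deciding what $W$ can cover.
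Myers \cite{My88} proved that a Whitehead manifold of genus one covers no other
manifold, and Wright \cite{Wr} extended this to the eventually end irreducible
case. Using the end reductions of Brin and Thickstun \cite{BT}, Myers
\cite[Corollary 4.2]{MyEnd} then found a restriction which holds for every $W$:
a group of covering translations acts freely on the isotopy classes of end
reductions. It is therefore a torsion-free subgroup of $\HH(W)$. (See \cite{GM}
for related results in all dimensions.) In \cite{MyEnd} and \cite{MyCx} he built
manifolds whose complex of end reductions is a line, and deduced that their
non-trivial covering groups are infinite cyclic. The group $\HH(W)$ itself was
computed in \cite{My93} for Whitehead's original example and for an example of
genus two. Behind all this work lies the question of which groups can act on a
Whitehead manifold up to isotopy.

We answer this question for countable torsion-free groups and for orientation
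preserving finite groups. Theorem \ref{main1} says that \textit{every countable
torsion-free group $G$ is isomorphic to $\HH(W)$ for uncountably many
$\R^2$-irreducible Whitehead manifolds $W$, and that $G$ acts freely on the
isotopy classes of their end reductions}. Here $G$ need not be a 3-manifold
group; it may be $\Z^4$, or a group with property (T). It may also be the
fundamental group of a closed hyperbolic 3-manifold, although by geometrization
such a group is never a covering group of $W$. So the existence of a free action
on end reductions puts no further restriction on a torsion-free group.

Theorem \ref{main2} says that \textit{a finite group embeds in $\HH^+(W)$ for
some Whitehead manifold $W$ if and only if it embeds in $SO(3)$}. Nothing is
assumed about $W$, and the group is not assumed to come from an action. In
particular no $\HH(W)$ contains $\Z/3\times\Z/3$, so torsion cannot simply be
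allowed in the first theorem. We do not decide whether each finite subgroup of
$\HH(W)$ is realized by an action on $W$.

Our construction follows \cite{MyCx} in assigning a sequence of handlebodies to
each finite set of handles, in controlling end reductions by disk busting, and
in using knot spaces to tell examples apart. The new feature is that $G$ does
not act. We build instead a system of braids which is $G$-invariant up to
isotopy on every finite set of handles. To exclude further symmetries we use the
lattice of incompressible surfaces of Agol and Pardon \cite{Pa}. For finite
groups the difficulty is that no invariant compact submanifold is available,
even up to isotopy. We use Serre's coinduction construction to replace the end
of $W$ by a tower of finite-dimensional complexes on which the group really
acts. We then study fixed sets by localization and Poincar\'e duality, in the
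manner of Bredon \cite{Br} and of Chang and Skjelbred \cite{CS}.

Section 2 collects the results which we quote. Sections 3 and 4 prepare the
braids and the embeddings of handlebodies, and section 5 assembles them into
$W$. Section 6 treats the end reductions of $W$, and section 7 computes
$\HH(W)$. Sections 8, 9, and 10 concern an arbitrary Whitehead manifold and
prove the restriction on finite groups.

\section{Background}

We work in the smooth category, round corners without comment, and use the
terminology of \cite{He}. All 3-manifolds are orientable. Closed incompressible
surfaces are two-sided and have no sphere components. A compact, connected
3-manifold with non-empty boundary is \textit{excellent} if it is irreducible
and $\bd$-irreducible, is not a ball, and all its incompressible annuli and tori
are $\bd$-parallel. This property is preserved by gluing along boundary
components of genus at least two, provided some boundary remains.

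\begin{lem}\label{wald}
Let $Z$ and $Z'$ be compact, connected, and irreducible, with non-empty boundary.
\begin{enumerate}
\item A homotopy equivalence $Z\ra Z'$ which restricts to a diffeomorphism
$\bd Z\ra\bd Z'$ is homotopic rel $\bd Z$ to a diffeomorphism.
\item A diffeomorphism of $Z$ which is homotopic to the identity rel $\bd Z$ is
isotopic to the identity rel $\bd Z$.
\item Suppose that $Z$ is a handlebody or that $\pi_1(Z)$ contains no $\Z^2$.
Then every diffeomorphism of $Z$ which fixes $\bd Z$ pointwise is isotopic to
the identity rel $\bd Z$.
\end{enumerate}
\end{lem}

\begin{proof} Parts (1) and (2) are due to Waldhausen; see
\cite[Theorem 13.6]{He} and \cite[Theorem 7.1]{Wa}. Part (3) is standard for
handlebodies. Otherwise Thurston's theorem makes $Z$ the Kleinian manifold of a
convex cocompact group. Lift the diffeomorphism so that it fixes one component
of the domain of discontinuity pointwise. The lift is conformal on the whole
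domain, so by Marden's isomorphism theorem \cite{Ma} it agrees there with a
M\"obius map, which must be the identity. The diffeomorphism is therefore
homotopic to the identity rel $\bd Z$, and (2) applies. \end{proof}

A Whitehead manifold is a monotone union of handlebodies \cite{Mc}. By (3), its
compactly supported diffeomorphisms are isotopic to the identity.

\begin{lem}\label{finite}
A compact irreducible 3-manifold without incompressible tori contains, up to
isotopy, only finitely many closed incompressible surfaces of a given Euler
characteristic. An excellent 3-manifold has finite mapping class group.
\end{lem}

\begin{proof} See \cite{JO} and \cite{Jo}, respectively. \end{proof}

\begin{lem}[Myers]\label{exc}
In a compact, connected 3-manifold without boundary spheres, every knot or
proper arc is homotopic rel boundary to one with excellent exterior.
\end{lem}

\begin{proof} This is a case of the main theorem of \cite{MyEx}. \end{proof}

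A compact, connected 3-manifold in a Whitehead manifold $W$ is \textit{regular}
if it lies in no ball and has connected boundary. Its exterior is then
irreducible and aspherical.

\begin{lem}[Brin--Thickstun, Myers]\label{er}
Let $K$ be regular in $W$. An end reduction $V$ of $W$ at $K$ is a contractible
open set which is exhausted by regular submanifolds $N_i\supseteq K$ with
$\bd N_i$ incompressible in $W-K$. Given a compact set $L$, one can choose $V$
so that, for large $i$, every finite graph in $V-N_i$ can be homotoped in $W-K$
off $L$.
\end{lem}

\begin{proof} See \cite{BT} and section 2 of \cite{MyEnd}. For the last
statement, $V$ is built by compressing the boundaries of an exhaustion of $W$,
and a graph can be pushed off the 1-handles which are removed in this process.
See the proof of Theorem 4.1 of \cite{MyEnd}. \end{proof}

Let $Y=N'-\inte N$, where $N\sbs\inte N'$ are regular. Let $\LL(Y)$ be the set
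of isotopy classes of closed, connected, incompressible surfaces in $Y$ which
separate $\bd N$ from $\bd N'$. Write $\Sigma\leq\Sigma'$ if there are disjoint
representatives with $\Sigma$ inside $\Sigma'$.

\begin{lem}[Pardon]\label{lattice}
$\LL(Y)$ is a lattice. If $Y_0$ is the region between two disjoint surfaces of
this kind, then $\LL(Y_0)$ maps isomorphically onto the interval between them.
A homotopy in $Y$ from such a surface to itself induces the trivial mapping
class of the surface.
\end{lem}

\begin{proof} These are Lemmas 2.19, 2.16, and 2.13 of \cite{Pa}. \end{proof}

\section{Some coherent systems of braids}

Until the end of section 7 we fix a countable torsion-free group $G$. It acts on
$\Omega=G\times\{1,2,3\}$ by left multiplication. The letters $S$ and $T$ denote
finite non-empty subsets of $\Omega$. Since $G$ is torsion-free, it acts freely
on the set of all such subsets.

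Consider a finite collection of disjoint round disks centered on the horizontal
axis of $\R^2$. Its \textit{framed pure braid group} consists of the compactly
supported diffeomorphisms of $\R^2$ which fix the disks pointwise, modulo
isotopies of the same kind. Forgetting some of the disks gives a homomorphism.

\begin{lem}\label{lift}
Suppose the disks are partitioned into blocks indexed by $S$, and let $PB_T$ be
the framed pure braid group of the blocks in $T$. Let $b_T\in PB_T$ be given for
all $T\subsetneq S$, compatibly with forgetting. Then some $b\in PB_S$ forgets
to every $b_T$.
\end{lem}

\begin{proof} We use Moore's argument that simplicial groups are Kan complexes;
compare the Cohen braids of \cite{BVW}. The group $PB_S$ is generated by Dehn
twists about curves which enclose one disk, or two disks joined by an arc in the
upper half-plane. The generators involving only blocks in $T$ generate a copy of
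$PB_T$. Forgetting block $x$ thus defines an idempotent endomorphism $e_x$ of
$PB_S$. One sees on generators that the $e_x$ commute.

Write $b_x=b_{S-\{x\}}$, taken to be 1 if $S=\{x\}$. Then $e_xb_x=b_x$ and
$e_yb_x=e_xb_y$. Start with $b=1$, and for each $x$ in turn replace $b$ by
$b\,(e_xb)\n b_x$. After this step $e_xb=b_x$. If $e_yb=b_y$ held before the
step, then $e_y$ kills the new factor, so it still holds. \end{proof}

Choose disjoint disks $D_x$, $x\in\Omega$, of equal radius and centered at
integer points of the axis. In each $D_x$ choose two disjoint \textit{small
disks} centered on the axis, in the same way for all $x$. Let $\mathcal B(g,S)$
be the set of compactly supported diffeomorphisms of $\R^2$ which translate
$D_x$ onto $D_{gx}$ for each $x\in S$, modulo isotopies of the same kind.

\begin{lem}\label{sigma}
There are $\sigma(g,S)\in\mathcal B(g,S)$ such that $\sigma(g,S)$ forgets to
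$\sigma(g,T)$ for $T\sbs S$, and $\sigma(hg,S)=\sigma(h,gS)\sigma(g,S)$.
\end{lem}

\begin{proof} Induct on $|S|$, and choose one $S$ in each orbit. The framed pure
braid group of $\{D_x\}_{x\in S}$ acts simply transitively on
$\mathcal B(g,S)$. So by Lemma \ref{lift} there is a $\sigma(g,S)$ which forgets
to all the $\sigma(g,T)$, $T\subsetneq S$. Take $\sigma(1,S)=1$. Since the orbit
is free we may define $\sigma(h,gS)=\sigma(hg,S)\sigma(g,S)\n$. Both
requirements follow. \end{proof}

From now on $PB_S$ denotes the group of the $2|S|$ small disks, a block being
the pair of small disks in $D_x$.

\begin{lem}\label{brun}
If $|S|\geq2$, then some $\theta\in PB_S$ forgets to the identity in every
$PB_T$, $T\subsetneq S$, and is pseudo-Anosov on the sphere with $2|S|$
punctures.
\end{lem}

\begin{proof} $PB_S$ maps onto the pure mapping class group of this sphere,
which is torsion-free. Each non-trivial normal subgroup of the latter contains
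independent pseudo-Anosov elements and has trivial centralizer \cite{Iv}. So the
commutator of two such subgroups is non-trivial. The kernel of
$PB_S\ra PB_{S-\{x\}}$ has non-trivial image, since it contains the twist about
$\bd D_x$. Choose $\theta$ in the iterated commutator of these kernels.
\end{proof}

\section{Some embeddings of handlebodies}

Let $B$ be the 3-ball obtained by compactifying the lower half-space. Let $H^S$
be the union of $B$ with a 1-handle for each $x\in S$, attached along the small
disks in $D_x$. Thus $H^T\sbs H^S$ for $T\sbs S$. Let $m_x$ be the belt circle
of handle $x$. The union of this handle with the half-ball below $D_x$ is a
solid torus $U_x$. We identify all the $U_x$ by translation with a model $U$,
and we let $\Delta\sbs\bd U$ be the hemisphere. The surface $\bd H^S$ is the
union of the once-punctured tori $\Phi_x=U_x\cap\bd H^S$ and a planar surface
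$P$.

Each element of $PB_S$ extends to a diffeomorphism of $H^S$ which fixes the
handles. Each $\sigma(g,S)$ extends to a diffeomorphism $H^S\ra H^{gS}$ which
translates $U_x$ to $U_{gx}$. These extensions are unique up to isotopy, and
forgetting corresponds to restriction to $H^T$.

For $i\geq0$ let $w_i=0$ if $i$ is a square, and $w_i=1$ otherwise. Let $k_i$ be
either of the pretzel knots $(3,5,4i+7)$ and $(3,5,4i+9)$. These knots are
hyperbolic and have distinct determinants. They have non-zero signature and are
non-invertible \cite{Tr}. Hence every diffeomorphism of $(S^3,k_i)$ preserves
the orientations of both $S^3$ and $k_i$.

By Lemma \ref{exc} there is a solid torus $U''\sbs\inte U$ of winding number
$w_i$ whose exterior $O_i$ is excellent. Let $U'\sbs\inte U''$ be a neighborhood
of the core of $U''$ with $k_i$ tied in it as a local knot. The JSJ pieces of
$Q_i=U-\inte U'$ are $O_i$, the knot exterior $\Ext(k_i)$, and a composing space
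$J_i$. The piece $J_i$ contains $\bd U'$, and its fibers are meridians of $U'$
and of $k_i$.

By Lemma \ref{exc} again, there is an arc in $Q_i$ from $\bd U'$ to $\Delta$
with excellent exterior $E_i$. Enlarge $U'$ by a neighborhood of this arc which
meets $\bd U$ exactly in $\Delta$. Let $\lambda_i$ be a diffeomorphism from $U$
onto the result which is the identity on $\Delta$ and induces multiplication by
$w_i$ on $H_1(U)$.

Define $L_i:H^S\ra H^S$ to be $\lambda_i$ on each $U_x$ and the identity
elsewhere. It commutes with $\sigma(g,S)$, and up to isotopy it restricts to
$L_i$ on $H^T$. One obtains $H^S$ from $L_i(H^S)$ by gluing a copy of $E_i$ to
each $L_i(\Phi_x)$. We usually push $L_i(H^S)$ into the interior of $H^S$, and
we call its exterior $R_i^S$. This is the union of $P\times I$ with a copy of
$E_i$ along each annulus of $\bd P\times I$. If $|S|=1$, then $R_i^S$ is $Q_i$.

\begin{lem}\label{layer}
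Let $|S|\geq2$. Then $R_i^S$ is irreducible and $\bd$-irreducible and has no
incompressible tori. Each of its essential annuli is isotopic to
$\gamma\times I$ for a curve $\gamma\sbs P$.
\end{lem}

\begin{proof} The annuli $\bd P\times I$ are incompressible on both sides, so
$R_i^S$ is irreducible. Let $A$ be an essential disk, annulus, or torus which
meets them minimally. Every disk and every incompressible annulus in $E_i$ is
$\bd$-parallel, and $E_i$ has no incompressible tori. So the usual innermost
circle and outermost arc arguments push $A$ out of each copy of $E_i$. Then $A$
lies in $P\times I$ with its boundary in $P\times\bd I$, and it must be a
vertical annulus. \end{proof}

The next lemma plays the part of Proposition 5.3 of \cite{MyCx}.

\begin{lem}\label{bust}
Let $C$ be a compact, connected submanifold of $\inte H^S$ such that no $m_x$
bounds a disk in $H^S-C$. Then $\bd H^S$ is incompressible in $H^S-L_i(C)$.
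\end{lem}

\begin{proof} If $|S|=1$, then $\bd H^S$ is incompressible in $H^S-C$, and the
result holds because $Q_i$ is $\bd$-irreducible. So let $|S|\geq2$.

An essential curve in $P$ bounds no disk in $H^S-C$. Indeed such a disk would
have handles on both sides. The connected set $C$ would miss one side, and some
$m_x$ would bound a disk there. The only essential curves in $\Phi_x$ which
bound disks in $H^S$ are $m_x$ and $\bd\Phi_x$. So $\Phi_x$ is incompressible in
$H^S-C$ as well.

Now use the form of $L_i$ which is not pushed into the interior. The surfaces
$\Phi'_x=L_i(\Phi_x)$ are incompressible on both sides in $H^S-L_i(C)$. Suppose
there is a compressing disk for $\bd H^S$, and choose one, $D$, which meets
these surfaces minimally. There are no circles of intersection. If there is an
arc, then some piece of $D$ is a disk in a copy of $E_i$. Its boundary bounds a
disk in $\bd E_i=\Phi_x\cup\Phi_x'$, and so forms a bigon with $\bd\Phi_x$. If
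the bigon lies in $\Phi_x$, an isotopy of $D$ reduces the intersection. If it
lies in $\Phi'_x$, a $\bd$-compression of $D$ does so. Thus $D$ misses the
$\Phi'_x$. It cannot lie in a copy of $E_i$, so $\bd D\sbs P$. This was excluded
above. \end{proof}

\section{The construction of $W$}

Given $\beta_n^S\in PB_S$, put
\[ j_n^S=L_{2n+1}\circ\beta_n^S\circ L_{2n}:H^S\ra\inte H^S. \]
The exterior $X_n^S$ of the image is obtained by gluing $R_{2n}^S$ to
$R_{2n+1}^S$ by $\beta^S_n$. Enumerate the $G$-orbits of two-element subsets of
$\Omega$.

\begin{lem}\label{beta}
The $\beta_n^S$ can be chosen so that
\begin{enumerate}
\item $\beta_n^S$ forgets to $\beta_n^T$ for $T\sbs S$, and is trivial if
$|S|=1$,
\item $\beta_n^{gS}=\sigma(g,S)\beta_n^S\sigma(g,S)\n$,
\item $X_n^S$ is excellent if $|S|\geq2$, and
\item if $|S|=|T|=2$ and the orbit of $T$ precedes that of $S$, then $X_n^S$
does not embed with incompressible boundary in $X_0^T\cup\dots\cup X_{n+4}^T$.
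\end{enumerate}
\end{lem}

\begin{proof} Induct on $|S|$, treating all $n$ at once and taking the orbits of
two-element sets in order. It suffices to make the choice for one $S$ in each
orbit, since (2) then defines the rest. Let $|S|\geq2$. Lemma \ref{lift} gives a
$b$ satisfying (1). We take $\beta=\beta_n^S=\theta^kb$, where $\theta$ comes
from Lemma \ref{brun} and $k$ is large.

Let $c$ be a component of $\bd P$. As $k$ grows, the intersection number
$i(c,\beta c)$ tends to infinity, and $c$ and $\beta c$ eventually fill the
sphere with $2|S|$ holes. Then no essential curve is isotopic into both $P$ and
$\beta(P)$. By Lemma \ref{layer} an essential annulus or torus in $X_n^S$ would
meet the middle surface in such a curve. This proves (3).

An embedding as in (4) gives three disjoint incompressible surfaces of genus
two, namely the images of $\bd X_n^S$ and of the middle surface. They determine
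$i(c,\beta c)$, since $\beta c$ and $c$ are the only curves on the middle
surface which bound essential annuli in the two adjacent regions. By Lemma
\ref{finite} only finitely many numbers arise in this way from the earlier
orbits. So (4) holds for large $k$. \end{proof}

Choose $S_0\sbs S_1\sbs\cdots$ with union $\Omega$ and $|S_0|\geq2$. Let $W_N$
be a copy of $H^{S_N}$, and embed it in $\inte W_{N+1}$ by $j_N^{S_N}$ followed
by inclusion. Let $W$ be the union of the $W_N$. It is irreducible. It is
contractible because infinitely many $w_i$ vanish.

If $S\sbs S_N$ and $n\leq N$, then $j^S_{N-1}\cdots j^S_n$ embeds $H^S$ in
$H^S\sbs W_N$. By Lemma \ref{beta}(1) the isotopy class $e_n^S$ of this
embedding in $W$ does not depend on $N$. We write $H_n^S$ for the image of any
representative, and $H_n^T\sbs H_n^S$ for the image of $H^T$. A \textit{tower}
for $S$ is a sequence $H_0^S\sbs H_1^S\sbs\cdots$ in which the inclusions are
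the $j_n^S$. By isotopy extension every $H_n^S$ belongs to a tower. Since an
isotopy of $H^S$ has compact track, we also have the following.

\begin{itemize}
\item[($*$)] Given $H_n^S$, for all large $N$ it belongs to a tower such that
$W_N$ is obtained from $H_N^S$ by attaching 1-handles, with belt circles $m_x$,
$x\in S_N-S$.
\end{itemize}

Recall that $W$ is \textit{$\R^2$-irreducible} if every proper plane in $W$
bounds a closed half-space.

\begin{prop}\label{white}
$W-\inte H_n^S$ is irreducible and $\bd$-irreducible. $W$ is an
$\R^2$-irreducible Whitehead manifold.
\end{prop}

\begin{proof} By ($*$), $W_N-\inte H_n^S$ is $X_n^S\cup\dots\cup X_{N-1}^S$ with
1-handles attached to its outer boundary. This proves the first statement. So
$H_n^S$ lies in no ball, and $W$ is not $\R^3$. By Lemma 2.1 of \cite{MyCx}, $W$
is $\R^2$-irreducible if every compact set lies in the first term of a nested
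sequence of handlebodies whose exteriors are $\bd$-irreducible and whose
successive differences are excellent. The tower for $S_N$ beginning at $W_N$ is
such a sequence. \end{proof}

\begin{prop}\label{realize}
For each $g\in G$ there is a diffeomorphism $f$ of $W$ such that $fe_n^S$ is
isotopic to $e_n^{gS}\sigma(g,S)$ for all $n$ and $S$.
\end{prop}

\begin{proof} Let $u_N=e_N^{gS_N}\sigma(g,S_N):W_N\ra W$, and define $v_N$ in
the same way using $g\n$. By Lemmas \ref{sigma} and \ref{beta}, $u_{N+1}|W_N$ is
isotopic to $u_N$, and likewise for $v_N$. Moreover $v_Mu_N$ and $u_Mv_N$ are
isotopic to the inclusion when $M$ is large. Start with $u_0$. By isotopy
extension, change $v_M$ for some large $M$ so that $v_Mu_0$ is the inclusion.
Then change $u_N$ for some much larger $N$ so that $u_Nv_M$ is the inclusion,
and continue alternately. Each new $u$ extends the previous one, as does each
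new $v$. Their unions are inverse diffeomorphisms. \end{proof}

\section{Supports and end reductions}

In this section $C$ and $C'$ are compact, connected submanifolds of $W$ which do
not lie in balls.

\begin{prop}\label{supp}
There is a least set $T=\supp C$ such that $C$ can be isotoped into some
$H_n^T$. It has the following properties.
\begin{enumerate}
\item If $C\sbs\inte H_n^S$, then an isotopy supported in $H_n^S$ carries $C$
into $\inte H_n^T$.
\item If $C\sbs\inte H_n^T$, then in any tower containing $H_n^T$ the surfaces
$\bd H_m^T$, $m>n$, are incompressible in $W-C$.
\item In the situation of (2), let $N$ be compact and connected, with
$C\sbs\inte N$ and $\bd N$ incompressible in $W-C$. Then a compactly supported
diffeomorphism which fixes $C$ pointwise carries $N$ into a term of the tower.
\item $\supp H_n^S=S$.
\end{enumerate}
\end{prop}

\begin{proof} Suppose $C\sbs\inte H_n^S$. Let $T$ be the set of $x\in S$ such
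that $m_x$ bounds no disk in $H_n^S-C$. The remaining $m_x$ bound disjoint disks
which miss $C$, and these are isotopic rel boundary to the co-cores. So $C$ can
be isotoped within $H_n^S$ into $H_n^T$, and $T$ is not empty. Lemma \ref{bust}
and Proposition \ref{white} now give (2) for this $T$.

Suppose $C$ can also be isotoped into $H_m^{T'}$, and let $x\in T-T'$. For large
$M$ the isotopy takes place in $W_M$, so $m_x$ bounds a disk in $W_M-C$. By cut
and paste this disk can be made to miss the 1-handles which are attached to
$H_M^T$ in ($*$). It then compresses $\bd H_M^T$, contrary to (2). So
$T\sbs T'$. Thus $T$ is the least set in question, and it does not depend on $n$
or $S$. This proves (1) and (2). Part (4) follows because $X_n^S$ is
$\bd$-irreducible.

For (3), apply ($*$) to $H_n^T$ with $N\sbs\inte W_M$. As $\bd N$ is
incompressible and $W_M-C$ is irreducible, an isotopy rel $C$ moves $N$ off the
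1-handles. Then $N$ lies in the $M$th term of some tower containing $H_n^T$. An
ambient isotopy carries this parametrized handlebody to the $M$th term of the
given tower. Its final map fixes $H_n^T$ pointwise. \end{proof}

\begin{cor}\label{perm}
There is a homomorphism $f\mapsto\pi_f$ from $\HH(W)$ to the permutation group
of $\Omega$ such that $\supp f(C)=\pi_f(\supp C)$. Its image contains $G$. If
$f$ fixes the isotopy class of an end reduction, then $\pi_f$ preserves a finite
non-empty set.
\end{cor}

\begin{proof} By Proposition \ref{supp}, $\supp C\sbs\supp C'$ if and only if
$C$ can be isotoped into a compact, connected neighborhood of $C'$ whose
boundary is incompressible in $W-C'$. Diffeomorphisms preserve this relation. So
they act on the poset of finite non-empty subsets of $\Omega$, and hence on
$\Omega$. Proposition \ref{realize} shows that the image contains $G$.

Let $V$ be an end reduction at $K$. The $N_i$ of Lemma \ref{er} all have the
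same support as $K$. Thus $\supp K$ is the largest support of any $C\sbs V$, and
it depends only on the isotopy class of $V$. \end{proof}

\section{The mapping class group of $W$}

We begin with the towers of solid tori. Their cores are oriented by the
model $U$.

\begin{lem}\label{one}
Fix towers for $x$ and $y$, and let $f$ be a diffeomorphism of $W$ with
$f(H_m^x)\sbs\inte H_n^y$. Then $m\leq n$ and $f$ preserves orientation. After
composing $f$ with a diffeomorphism which fixes $f(H_m^x)$ pointwise, we have
$f(H_{n+1}^x)=H_{n+1}^y$, and the orientation of the core is preserved.
\end{lem}

\begin{proof} Let $C=f(H_m^x)$ and let $M$ be large. By Proposition
\ref{supp}(3) we may assume that $f(H_M^x)\sbs\inte H_{M'}^y$ for some $M'>n+1$.
Consider the JSJ decomposition of $Z=H_{M'}^y-\inte C$. Its pieces include the
images under $f$ of the pieces $J_i$, $O_i$, $\Ext(k_i)$ of the first tower, for
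$2m\leq i<2M$. They also include those of the second tower for $2n\leq i<2M'$,
except possibly $J_{2n}$. The pieces not in this second list lie in
$H_{n+1}^y-\inte C$ and do not depend on $M$.

The $\Ext(k_i)$ are pairwise non-homeomorphic. So for large $M$, $f$ carries
$\Ext(k_{2M-1})$ to the piece of the same name, up to isotopy in $Z$. The dual
graph of the decomposition is a tree, and the $J_i$ and $O_i$ of each list lie
consecutively on the path which joins the two boundary components of $Z$. Moving
inward, we find that $f$ matches the two copies of $J_i$ whenever
$\max(2m,2n+1)\leq i<2M$. If $m>n$ this is impossible for $i=2m$, since only one
of the two copies meets $\bd C$.

So $m\leq n$, and $f$ matches the copies of $J_{2n+2}$. After an isotopy rel $C$
we have $f(H_{n+1}^x)=H_{n+1}^y$. The induced diffeomorphism of
$\Ext(k_{2n+2})$ preserves the meridian slope, which is the fiber of $J_{2n+2}$,
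so it extends over $S^3$. It therefore preserves the ambient orientation and the
oriented meridian. These determine the orientation of the core. \end{proof}

\begin{lem}\label{shift}
Let $f$ be a diffeomorphism of $W$, let $s=|S|\geq2$, and fix towers for $S$ and
$T=\pi_f(S)$.
\begin{enumerate}
\item Suppose that, for finitely many $m\geq2s$, the surfaces $f(\bd H_m^S)$
represent elements of $\LL(Y)$, where $Y=H_q^T-\inte H_p^T$. After an isotopy
supported in $Y$ we have, for each of these $m$,
\begin{equation}\label{near}
H_{m-2s}^T\sbs f(H_m^S)\sbs H_{m+2s}^T.
\end{equation}
\item There is a $b$ such that, for every $M$, $f$ can be isotoped to satisfy
\eqref{near} for $b\leq m\leq M$.
\end{enumerate}
\end{lem}

\begin{proof} (1) Isotope the surfaces so that they meet the $\bd H_i^T$
minimally. Since each $X_i^T$ is excellent, they are cut into pieces of negative
Euler characteristic. So $f(\bd H_m^S)$ meets at most $2s-2$ of the $X_i^T$, and
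it lies strictly between $\bd H_i^T$ and $\bd H^T_{i+2s-2}$ for some $i$. Let
$x\in S$ and $y=\pi_f(x)$. By Proposition \ref{supp}(1), $f(H_m^x)$ can be
isotoped into $H^y_{i+2s-2}$, and $f\n(H_i^y)$ into $H_m^x$. Lemma \ref{one}
gives $i\leq m\leq i+2s-2$, and \eqref{near} follows.

(2) Isotope $f$ so that $f(H_0^S)\sbs\inte H_{a-1}^T$ for some $a$. Apply
Proposition \ref{supp}(3) with $C=H_0^S$ and $N=f\n(H_a^T)$. This arranges that
$H_a^T\sbs\inte f(H_b^S)$ for some $b\geq2s$. Given $M$, apply it again with
$C=H_a^T$ and $N=f(H_M^S)$. Then (1) applies. \end{proof}

\begin{prop}\label{image}
Every $\pi_f$ belongs to $G$.
\end{prop}

\begin{proof} Let $|S|=2$ and $T=\pi_f(S)$. By Lemma \ref{shift}, for large $n$
the manifold $X_n^S$ embeds with incompressible boundary in
$X_0^T\cup\dots\cup X_{n+4}^T$. The same holds with $S$ and $T$ interchanged. By
Lemma \ref{beta}(4) they lie in the same orbit.

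So $\pi_f$ preserves each orbit of two-element sets. By pairing a point with
points in each of the other two copies of $G$ in $\Omega$, we see that $\pi_f$
preserves each copy. Write $\pi_f(a,i)=(\pi_i(a),i)$. For $i\neq j$ we have
$\pi_i(a)\n\pi_j(b)=a\n b$, that is, $\pi_i(a)a\n=\pi_j(b)b\n$. This element is
therefore a constant $g$, and $\pi_f=g$. \end{proof}

\begin{lem}\label{local}
If $\pi_f=1$, then the restriction of $f$ to each $W_N$ is isotopic to the
inclusion.
\end{lem}

\begin{proof} Let $S=S_N$ and $s=|S|$, and write $H_n$ for the terms of a tower
containing $W_N$. Choose an interval $I$ of integers of length $100s$, beyond
$N$ and beyond the $b$ of Lemma \ref{shift}, on which $w_{2n}=w_{2n+1}=1$. We
may assume that \eqref{near} holds on $I$. For $n\in I$ the map $j_n^S$ induces
the identity on $H_1(H^S)=\Z^S$. All indices below are taken in $I$.

We first find a surface of genus $s$ which $f$ preserves. Let
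$Y=H_{m+5s}-\inte H_{m-5s}$ and $Y_0=H_{m+2s}-\inte H_{m-2s}$. The manifold $Y$
is a homology product. If a closed connected surface $\Sigma$ separates its
boundary components, then the cup product on $H^1(Y)$, evaluated on $\Sigma$, is
non-degenerate. So $\Sigma$ has genus at least $s$, and if its genus is $s$ then
it is incompressible.

The join of two elements of $\LL(Y)$ of genus $s$ has genus $s$. To see this,
represent them inside their join, meeting only in essential curves, and let $A$
and $A'$ be the compact submanifolds of $W$ which they bound. The Euler
characteristics of $\bd(A\cup A')$ and $\bd(A\cap A')$ add up to $2(2-2s)$.
Neither surface has a sphere component, and each has a component which separates
the boundary components of $Y$. Both of these components thus have genus $s$.
The first is an upper bound lying inside the join, so it is the join.

By \eqref{near} and Lemma \ref{lattice}, $f$ maps the interval $\LL(Y_0)$
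isomorphically onto an interval of $\LL(Y)$. So it preserves joins. Start with
the class of $\bd H_m$ and apply $f$ repeatedly. At each step Lemma
\ref{shift}(1), applied to a diffeomorphism isotopic to a power of $f$, shows
that the new class again lies in $\LL(Y_0)$. By Lemma \ref{finite} these classes
form a finite orbit. Their join is a surface of genus $s$ in $Y_0$ which $f$
preserves up to isotopy in $Y$.

Do this for four indices $m_1<\dots<m_4$ spaced $20s$ apart. After an isotopy,
$f$ preserves submanifolds $N_1\sbs\dots\sbs N_4$, where $\bd N_i$ has genus $s$
and $H_{m_i-2s}\sbs N_i\sbs H_{m_i+2s}$.

Next, $f$ acts trivially on $H_1(\bd N_i)$. Since $H_1(N_i)$ is free of rank
$s$, these inclusions identify it with $\Z^S$. Let $x\in S$. By Proposition
\ref{supp}(1) the solid torus $f(H^x_{m_i-2s})$ can be isotoped within
$H_{m_i+3s}$ into $H^x_{m_i+3s}$. By Lemma \ref{one} its core then represents
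the positive generator. So $f$ acts trivially on $H_1(N_i)$. As $f$ preserves
orientation, it also acts trivially on the Alexander dual group
$H_1(W-\inte N_i)$. The direct sum of these two groups is $H_1(\bd N_i)$.

Moreover the mapping class of $f$ on $\bd N_2$ and on $\bd N_3$ has finite
order. Put $p=m_1+10s$ and $q=m_3+10s$. By Lemma \ref{finite}, some power of $f$
preserves $\bd H_p$ and $\bd H_q$ after isotopies inside $N_2-N_1$ and
$N_4-N_3$. A further power is isotopic to the identity on the excellent manifold
$H_q-\inte H_p$. By Lemma \ref{lattice} this power is trivial on $\bd N_2$ and
$\bd N_3$.

A mapping class of a closed surface which has finite order and acts trivially on
homology is trivial. So we may assume that $f$ fixes $\bd N_2\cup\bd N_3$
pointwise. By Lemma \ref{wald}(3) we may assume that it is the identity on
$N_3-\inte N_2$. It then fixes the boundary of the handlebody $H_{m_2+10s}$,
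which contains $W_N$. Lemma \ref{wald}(3) completes the proof. \end{proof}

\begin{thm}\label{main1}
For every countable torsion-free group $G$ there are uncountably many pairwise
non-homeomorphic $\R^2$-irreducible Whitehead manifolds $W$ such that
$\HH(W)\cong G$ and $\HH(W)$ acts freely on the isotopy classes of end
reductions of $W$.
\end{thm}

\begin{proof} By Corollary \ref{perm} and Proposition \ref{image}, $\pi$ maps
$\HH(W)$ onto $G$. Suppose $\pi_f=1$. By Lemma \ref{local} we may assume that
$f$ is the identity on $W_0$. Suppose it is the identity on $W_N$. The same
lemma gives a diffeomorphism $\psi$, supported in some $W_M$, which agrees with
$f$ on $W_{N+1}$. By ($*$) the group $\pi_1(W_M-\inte W_N)$ contains no $\Z^2$.
So by Lemma \ref{wald}(3), $f$ is isotopic rel $W_N$ to $\psi\n f$, which is the
identity on $W_{N+1}$. These isotopies are eventually stationary on each compact
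set, so they combine to give an isotopy from $f$ to the identity. Thus $\pi$ is
an isomorphism. The action on end reductions is free by Corollary \ref{perm}.

There were two choices for each knot $k_i$. Let $W'$ be built from knots $k_i'$,
and let $f:W\ra W'$ be a diffeomorphism. The proof of Corollary \ref{perm} shows
that the support of $f(H_0^x)$ is a single point. The proof of Lemma \ref{one}
then shows that $\Ext(k_i)$ is one of the $\Ext(k'_j)$ for all large $i$. So
$k_i=k_i'$ for all large $i$, and each homeomorphism type arises from only
countably many sequences of knots. \end{proof}

\section{Diffeomorphisms which are trivial at infinity}

From now on $W$ is an arbitrary Whitehead manifold, and we release the notation
of sections 3 through 7. Choose an exhaustion of $W$ by regular submanifolds
$K_n$. Put $X_n=W-\inte K_n$ and $\Pi_n=\pi_1(X_n)$. A base ray gives bonding
maps $\Pi_m\ra\Pi_n$ for $m\geq n$. Each $\Pi_n$ has cohomological dimension at
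most two, and in particular is torsion-free.

\begin{lem}\label{cent}
For $m\geq n$, the image in $\Pi_n$ of a finite index subgroup of $\Pi_m$ has
trivial centralizer.
\end{lem}

\begin{proof} Apply Lemma \ref{er} with $K=K_n$ and $L=K_m$. We obtain
$N\sbs N'\sbs N''$, each null-homotopic in the next and with boundary
incompressible in $X_n$, such that $\pi_1(N''-\inte N)$ is conjugate into the
image of $\Pi_m$. Base the groups of the three boundary surfaces along an arc
which meets each surface once. Suppose $c\neq1$ centralizes a finite index
subgroup of each.

The product of $\Z$ with a closed surface group has dimension three. So a power
of $c$ lies in each of these subgroups, and the surfaces are tori. A common
power $c^k$ gives a loop on $\bd N'$ which is homotopic in $N'$ into $N$, and is
homotopic in $W-\inte N'$ into $\bd N''$. It is therefore null-homologous in
$N'$. It is also null-homologous in $W-\inte N'$, because it has linking number
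zero with every cycle in $N'$. By the Mayer--Vietoris sequence it vanishes in
$H_1(\bd N')$. So $c^k=1$, a contradiction. \end{proof}

Here is a consequence. Suppose two maps $X_n\ra X_n$ are the identity outside a
compact set and are homotopic rel $\bd X_n$. On some $X_m$ the homotopy is a
self-homotopy of the inclusion. Since $X_n$ is aspherical, its class is
determined by the track of a point, which centralizes the image of $\Pi_m$. So
\textit{the homotopy can be chosen to be stationary outside a compact set}.

Call a diffeomorphism $f$ \textit{trivial at infinity} if for each $n$ there is
an $m$ such that $f|X_m$ is homotopic in $X_n$ to the inclusion. Such
diffeomorphisms form a group, which contains those isotopic to the identity.
M.~Brown \cite{MB} announced a result of the following kind for a restricted
class of open manifolds.

\begin{prop}\label{weak}
If $f$ is trivial at infinity, then it is isotopic to the identity.
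\end{prop}

\begin{proof} We claim that for each $n$ there is a compactly supported
diffeomorphism $\psi$ which equals $f$ on $K_n$ and is homotopic to $f$ rel
$\bd X_n$ as a map $X_n\ra f(X_n)$. By homotopy extension, $f|X_n$ is homotopic
rel boundary to a map $f'$ which is the identity outside a compact set. The same
is true of its inverse. By the remark above the two resulting maps are homotopy
inverses by compactly supported homotopies. So for large $m$ the map $f'$
restricts to a homotopy equivalence $K_m-\inte K_n\ra K_m-\inte f(K_n)$ which is
a diffeomorphism on the boundary. Lemma \ref{wald}(1) proves the claim.

Take $n=0$ and replace $f$ by the isotopic map $\psi\n f$. Now suppose that $f$
is the identity on $K_n$ and that $f|X_n$ is homotopic to the identity rel
boundary. Take the $\psi$ which the claim gives for $n+1$. It has the same two
properties. By the remark and Lemma \ref{wald}(2) it is isotopic to the identity
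rel $K_n$. So $f$ is isotopic rel $K_n$ to $\psi\n f$, which has the two
properties for $n+1$. Concatenate these isotopies. \end{proof}

\section{An equivariant model of the end}

Let $F$ be a finite subgroup of $\HH^+(W)$. Represent each $h\in F$ by a
diffeomorphism, also called $h$, and represent $1$ by the identity. On a
sufficiently small $X_m$ the relations of $F$ hold up to homotopy in $X_n$.

The group $F$ acts on the product $X_n^F$ by $(hy)_f=y_{fh}$. Hence
$\Pi_n^F\rtimes F$ acts on its universal cover $\widetilde X_n^F$.

\begin{prop}\label{model}
After passing to a subsequence of the $K_n$, there are subgroups
$\Gamma_n\sbs\Pi_n^F\rtimes F$ which map onto $F$, with kernels $\Lambda_n$,
such that the following holds for $Y_n=\widetilde X_n^F/\Lambda_n$. The
inclusions $X_{n+1}^F\sbs X_n^F$ lift to $F$-equivariant maps $Y_{n+1}\ra Y_n$,
and the projections $Y_n\ra X_n$ to the coordinate $1\in F$ induce an
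isomorphism of pro-groups $\{\Lambda_n\}\ra\{\Pi_n\}$.
\end{prop}

\begin{proof} Fix $n$, and choose $m_0$ so that $h(X_{m_0})\sbs X_n$ for all
$h$. Define $\Theta:X_{m_0}\ra X_n^F$ by $\Theta(x)_f=f(x)$. Then $h\Theta$ and
$\Theta h$ are homotopic on $X_l$ for large $l$. Let
$\theta:\Pi_{m_0}\ra\Pi_n^F$ be induced by $\Theta$, with coordinate $1$ equal
to the bonding map. We also write $\theta$ for its compositions with bonding
maps.

For $m\geq m_0$ let $A_m(h)$ be the set of $\gamma\in\Pi_n^F\rtimes F$ lying
over $h$ such that
\begin{equation}\label{adm}
\gamma\,\theta(x)\,\gamma\n=\theta(h_*x)\qquad\mbox{for all }x\in\Pi_l,
\end{equation}
for some $l$ and some homomorphism $h_*:\Pi_l\ra\Pi_m$ induced by $h$. Such a
homomorphism is unique up to conjugation. For large $l$ each $h_*$ admits a
$\gamma$, and by Lemma \ref{cent} only one. So $A_m(h)$ is a coset
$\theta(\Pi_m)\gamma$. These cosets decrease as $m$ grows, and
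$A_m(1)=\theta(\Pi_m)$.

Given $m$, choose $m'$ so that each $h$ maps $X_{m'}$ into $X_m$ and
$h\Theta\simeq\Theta h$ on $X_{m'}$. Then one element of $A_m(h)$, and hence
every element, satisfies \eqref{adm} with $l=m'$. It follows that
$A_{m'}(h)A_{m'}(h')\sbs A_m(hh')$. Taking $hh'=1$, we also get
$A_{m'}(h)\n\sbs A_m(h\n)$.

We may thus choose $m_1$ so that every product of three elements of
$\bigcup_hA_{m_1}(h)$ or their inverses lies in $\bigcup_hA_{m_0}(h)$. Let
$\Gamma_n$ be generated by $\bigcup_hA_{m_1}(h)$. The Schreier generators of
$\Lambda_n$ are such products. Hence
\[ \theta(\Pi_{m_1})\sbs\Lambda_n\sbs\theta(\Pi_{m_0}). \]

Renumber so that $n+1\geq m_1$, and repeat the construction at $n+1$, obtaining
$\theta'$. Choose the lift
$\widetilde X_{n+1}^F\ra\widetilde X_n^F$ of the inclusion so that the induced
homomorphism carries $\theta'$ to $\theta$. It carries the new sets $A_m(h)$
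into the old ones, and so carries $\Gamma_{n+1}$ into $\Gamma_n$. This gives the
equivariant map $Y_{n+1}\ra Y_n$. Finally, $\theta$ and the coordinate
projections give homomorphisms
\[ \Lambda_{n+1}\ra\Pi_{n+1}\ra\Lambda_n\ra\Pi_n. \]
Every element of $\Lambda_{n+1}$ has the form $\theta'(x)$, so the composition
of any two consecutive arrows is a bonding map. \end{proof}

A \textit{lift} of a subgroup $L\sbs F$ is a subgroup of $\Gamma_n$ which maps
isomorphically onto $L$. Since $L$ permutes the coordinates freely, the fixed
set of a lift is a product of copies of $\widetilde X_n$, and is contractible.
So the components of the fixed set $Y_n^L$ correspond to the
$\Lambda_n$-conjugacy classes of lifts. Each component is aspherical, and its
fundamental group is the centralizer of the lift in $\Lambda_n$.

Let $T$ be the mapping telescope of the $Y_n$. It is a finite-dimensional
$F$-complex. Let $T_{\geq n}\simeq Y_n$ be the part from $Y_n$ onward, and let
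$M$ be a local system on some $T_{\geq n}$. Let $C^*_\infty(T;M)$ be the direct
limit of the cochain complexes of the $T_{\geq n}$. Let $C_*^\infty(T;M)$
consist of the infinite singular chains with all but finitely many simplices in
each $T_{\geq n}$, modulo finite chains. Then
$H^i_\infty(T;M)=\varinjlim H^i(Y_n;M)$, and there is a Milnor exact sequence
\[ 0\ra{\varprojlim}^1H_i(Y_n;M)\ra H_i^\infty(T;M)\ra
\varprojlim H_{i-1}(Y_n;M)\ra0. \]
The cap product pairs $C^*_\infty$ with $C_*^\infty$, naturally and
equivariantly. The same definitions apply to the fixed sets $T^L$, and to $W$
with its filtration by the $X_n$.

\begin{lem}\label{dual}
$H^*_\infty(T;\Z)\cong H^*(S^2;\Z)$, with trivial $F$-action. There is a class
$[T]\in H_3^\infty(T;\Z)$ such that cap product with $[T]$ is an isomorphism
$H^i_\infty(T;M)\ra H^\infty_{3-i}(T;M)$ for every $M$.
\end{lem}

\begin{proof} For $W$ in place of $T$, the two complexes are the quotient of all
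cochains by compactly supported ones and the quotient of locally finite chains
by finite ones. So the assertions follow from contractibility, Poincar\'e
duality, and the five lemma. By Proposition \ref{model} every $M$ is eventually
pulled back from some $X_n$. Since all the spaces are aspherical, the map
$T\ra W$ induces isomorphisms on $H^*_\infty$ and $H_*^\infty$ with these
coefficients. By \eqref{adm} the action of $h$ on $H^2_\infty(T;\Z)$ corresponds
to that of the diffeomorphism $h$, which preserves orientation. \end{proof}

Let $P\sbs F$ have prime order $p$. For a complex $C$ of $P$-modules with
bounded cohomology, let $\Ht(C)$ be its Tate hypercohomology. This is obtained
from $H^*(P;C)$ by inverting the periodicity class in degree two; see \cite{KB}.

\begin{lem}\label{loc}
For every $P$-equivariant $M$, the inclusion $T^P\sbs T$ induces isomorphisms on
$\Ht(C^*_\infty(\,\cdot\,;M))$ and $\Ht(C_*^\infty(\,\cdot\,;M))$.
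\end{lem}

\begin{proof} The relative complexes can be computed cellularly, and $P$
permutes the cells outside $T^P$ freely. They are thus complexes of induced
modules of finite length, so their Tate hypercohomology vanishes. \end{proof}

\section{Finite groups of mapping classes}

Define a \textit{pole} of a subgroup $L\sbs F$ to be an element of
$\varprojlim\pi_0(Y_n^L)$. It is represented by a ray in $T^L$ which eventually
lies in each $T_{\geq n}$. Write $H^*_L(T)=H^*(L;C^*_\infty(T;\Z))$. An
\textit{orientation class} for $L$ is an element $u\in H^2_L(T)$ which restricts
to a generator of $H^2_\infty(T;\Z)$. The only obstruction to its existence is a
transgression in $H^3(L;\Z)$. So it exists if $L$ is cyclic, and also if $L$ has
a pole. Restricting $u$ to a pole $e$ gives a character
$u(e)\in H^2(L;\Z)=\mathrm{Hom}(L,S^1)$.

\begin{lem}\label{two}
Let $P\sbs F$ have prime order $p$. Then $H^*_\infty(T^P;\Fp)$ is concentrated
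in degree zero, and $P$ has exactly two poles $e_1$ and $e_2$. If $u$ is an
orientation class for $P$, then $u(e_1)\neq u(e_2)$.
\end{lem}

\begin{proof} By Lemma \ref{dual}, $\Ht(C^*_\infty(T;\Z))$ has order $p^2$ in
even degrees and vanishes in odd degrees. Since $P$ acts trivially on $T^P$, the
degree $j$ part of $\Ht(C^*_\infty(T^P;\Z))$ is the sum of the
$H^i_\infty(T^P;\Fp)$ with $i\equiv j$ mod $2$. So by Lemma \ref{loc},
$H^*_\infty(T^P;\Fp)$ has total dimension two and lies in even degrees. It is
non-zero in degree zero. It vanishes above degree two, because the components of
$Y_n^P$ are aspherical and $\Lambda_{n+1}\ra\Lambda_n$ factors through
$\Pi_{n+1}$.

If the duals of a tower of vector spaces have a finite-dimensional direct limit
$D$, then the tower is pro-isomorphic to $D^*$. Indeed it eventually maps onto
$D^*$, and the duals of the kernels have zero limit. This forces the kernels to
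be pro-zero, since for any decreasing sequence of non-zero subspaces there is a
functional which vanishes on none of them. Therefore $H^\infty_{i+1}(T^P;\Fp)$
is dual to $H^i_\infty(T^P;\Fp)$.

As a module over $\Ht(\Fp)$, the group $\Ht(C^*_\infty(T;\Fp))$ is generated by
$1$ and $u$. So their restrictions generate
$H^*_\infty(T^P;\Fp)\otimes\Ht(\Fp)$. If the cohomology of $T^P$ lies in degree
zero, then there are two poles, and $u$ must take different values at them. This
is the assertion of the lemma.

Otherwise $H^2_\infty(T;\Fp)\ra H^2_\infty(T^P;\Fp)$ must be non-zero. Then the
reduction of $[T]$ is the image of a class $z\in H_3^\infty(T^P;\Fp)$. We show
that this is impossible. Let $g$ generate $P$, and fix $n$. Let $\mathcal I$ be
the set of elements of order $p$ in $\Gamma_n$ which lie over $g$. The group
$\Lambda_n$ acts on it by conjugation, giving a local system
$M=\Fp[\mathcal I]$. Each point of $\widetilde X_n^F$ over $Y_n^P$ is fixed by
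exactly one element of $\mathcal I$. This defines a section $\tau$ of $M$ over
$Y_n^P$ of augmentation one. The image of $\tau\cap z$ in $H_3^\infty(T;M)$ has
augmentation $[T]$, so it is non-zero. By Lemma \ref{dual},
$H^0_\infty(T;M)\neq0$. Thus some $\Lambda_m$ has a finite orbit in
$\mathcal I$.

It follows that for some $l$ and some $\gamma\in\mathcal I$ there is a normal
subgroup $\Pi'$ of finite index in $\Pi_l$ such that $\gamma$ commutes with
$\theta(\Pi')$. In the coordinate $1$ this says that the bonding map
$\iota:\Pi_l\ra\Pi_n$ agrees on $\Pi'$ with a homomorphism $g_*$ induced by $g$.
For any $x\in\Pi_l$ the element $g_*(x)\n\iota(x)$ then centralizes
$\iota(\Pi')$, so it is trivial by Lemma \ref{cent}. Hence $g|X_l$ is homotopic
in $X_n$ to the inclusion. As $n$ was arbitrary, Proposition \ref{weak} shows
that $g$ is isotopic to the identity, a contradiction. \end{proof}

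To compare different primes we need to know that a pole is like a point
homotopically, and not only in homology mod $p$.

\begin{lem}\label{point}
Let $Z_n\sbs Y_n^P$ be the components which define a pole of $P$. For each $n$
there is an $m$ such that $\pi_1(Z_m)\ra\pi_1(Z_n)$ is trivial.
\end{lem}

\begin{proof} All coefficients are $\Fp$-vector spaces. We may take $n$ so large
that the two poles give different components of $Y_n^P$. Let $\gamma\in\Gamma_n$
generate a lift of $P$ whose fixed set $\widetilde Z$ covers $Z_n$. Let $M$ be
the local system on $Y_n$ whose fiber at a point has as basis the preimages of
that point in $\widetilde X_n^F$. Let $P$ act on $M$ through $\gamma$. Over
$Z_n$ the preimages which lie in $\widetilde Z$ span an equivariant direct
summand $M_0$, on which $P$ acts trivially.

Since $H_i^\infty(T)=0$ for $i>3$, the class $[T]$ lifts to a class $\mu$ in
$H^*(P;C_*^\infty(T))$. By Lemma \ref{dual}, cap product with $\mu$ is an
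isomorphism
\[ \Ht(C^*_\infty(T;M))\ra\Ht(C_*^\infty(T;M)). \]
Let $\rho$ be a map of two disjoint rays into $T^P$ which represents the two
poles. By Lemma \ref{two} and its proof, $\rho$ induces an isomorphism on
$H_*^\infty(\,\cdot\,;\Fp)$. So by Lemma \ref{loc} the image of $\mu$ in Tate
hypercohomology comes from a class $\nu$ on the rays. By Lemma \ref{loc} and
naturality,
\[ \alpha\mapsto\rho_*(\rho^*\alpha\cap\nu) \]
is an isomorphism from $\Ht(C^*_\infty(T^P;M))$ to $\Ht(C_*^\infty(T^P;M))$.

Let $T'$ be the part of $T^P_{\geq n}$ which lies over $Z_n$. It is open and
closed there, and it contains the tail of just one of the rays. The isomorphism
above therefore has as a direct summand an isomorphism
\[ H^*_\infty(T';M_0)\otimes\Ht(\Fp)\ra H_*^\infty(T';M_0)\otimes\Ht(\Fp). \]
The target is non-zero, since the ray, with a basis element as coefficient, has
non-zero augmentation. So restriction to the ray is non-zero on
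$H^*_\infty(T';M_0)$, necessarily in degree zero. This means that for some $m$
the image of $\pi_1(Z_m)$ fixes a non-zero element of the group ring
$\Fp[\pi_1(Z_n)]$. The image is then finite, and hence trivial. \end{proof}

\begin{lem}\label{poles}
Let $P$ be a normal subgroup of prime order in $L\sbs F$. Then the poles of $L$
map bijectively onto those poles of $P$ which are fixed by $L$.
\end{lem}

\begin{proof} Let $(Z_n)$ be a pole of $P$ which is fixed by $L$, and let
$P_n\sbs\Gamma_n$ be corresponding lifts. Let $N_n$ be the group of elements of
$\Gamma_n$ which lie over $L$ and normalize $P_n$. It is an extension of $L$
with kernel $\pi_1(Z_n)$. The components of $Z_n^L$ correspond to the
$\pi_1(Z_n)$-conjugacy classes of lifts of $L$ which contain $P_n$, and all such
lifts lie in $N_n$. Choose $m$ as in Lemma \ref{point}, and conjugate so that
$P_m$ maps to $P_n$. The image of $N_m$ in $N_n$ is then a lift of $L$, and
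every lift in $N_m$ maps onto it. So each $\pi_0(Z_n^L)$ is non-empty, and the
image in it of $\pi_0(Z_m^L)$ is one point. The inverse limit is therefore one
point. \end{proof}

For $P$ of prime order, let $F_P$ be the group of elements of $F$ which
normalize $P$ and fix its two poles.

\begin{lem}\label{cyclic}
Each $F_P$ is cyclic and has two poles. Every non-trivial element of $F$ lies in
exactly one of the subgroups $F_P$.
\end{lem}

\begin{proof} By Lemma \ref{poles}, $F_P$ has two poles $e_1$ and $e_2$. Choose
an orientation class $u$, and let $\chi=u(e_1)-u(e_2)$. By Lemma \ref{two} this
character of $F_P$ is injective on the normal subgroup $P$, so $P$ is central.
Let $Q\sbs F_P$ have prime order. The $e_i$ restrict to different poles of the
abelian group $PQ$, since they restrict to different poles of $P$. By Lemma
\ref{poles} they restrict to different poles of $Q$. So $\chi$ is non-trivial on
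$Q$, by Lemma \ref{two}. Thus $\chi$ is injective and $F_P$ is cyclic.

The same argument shows that $F_P$ fixes the poles of $Q$, so $F_P\sbs F_Q$. In
particular $P\sbs F_Q$, and by symmetry $F_P=F_Q$. So distinct subgroups of this
form meet trivially.

Finally let $h\neq1$, and choose $P\sbs\langle h\rangle$ of prime order. An
orientation class for $\langle h\rangle$ restricts to an orientation class $u$
for $P$ which is invariant under $h$. If $h$ interchanged the poles of $P$, then
since $h$ centralizes $P$ the class $u$ would take the same value at both. This
contradicts Lemma \ref{two}. So $h\in F_P$. \end{proof}

\begin{thm}\label{main2}
Let $W$ be a contractible open 3-manifold. Every finite subgroup of $\HH^+(W)$
is cyclic, dihedral, or isomorphic to $A_4$, $S_4$, or $A_5$. Conversely, each
of these groups embeds in $\HH^+(W)$ for some Whitehead manifold $W$.
\end{thm}

\begin{proof} Since $\HH^+(\R^3)$ is trivial we may assume that $W$ is a
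Whitehead manifold, and that the subgroup $F$ is non-trivial. Let $F$ act on the
disjoint union of the sets of poles of the distinct subgroups $F_P$. The
stabilizer of a pole of $F_P$ normalizes $P$ and fixes the poles of $P$, so it
is $F_P$. By Lemma \ref{cyclic} the stabilizers are cyclic, and each non-trivial
element has exactly two fixed points.

We finish with the classical count for rotation groups. If the orbits have
stabilizers of orders $n_i$, then
\[ \sum_i\left(1-\frac1{n_i}\right)=2-\frac2{|F|}. \]
The solutions are $(n,n)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, and $(2,3,5)$, with
$|F|$ equal to $n$, $2n$, $12$, $24$, and $60$. In the first case $F$ is cyclic.
In the second, every element outside a cyclic subgroup of index two is an
involution, so $F$ is dihedral. In the third, $F$ acts faithfully on an orbit of
four points, so it is $A_4$. In the fourth, $F$ has four subgroups of order
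three and no element of order six. It therefore permutes these subgroups
faithfully and is $S_4$. In the last case $F$ has order 60 and six Sylow
5-subgroups, so it is $A_5$.

For the converse, let $F\sbs SO(3)$ act on the ball $B$, and place the disks
$D_x$ of section 4 along a free orbit $S$ in $\bd B$. Then $F$ acts on $H^S$,
and the $L_i$ are equivariant. So $F$ acts on the direct limit $W$ of
$L_0,L_1,\dots$, which is a Whitehead manifold. The proof of Proposition
\ref{supp} applies to it, since it makes no use of the twisting by the
$\beta_n^S$. Each non-trivial element of $F$ changes the support of $H_0^x$, and
so is not isotopic to the identity. \end{proof}

\end{document}
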